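\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbg}{\mathbb{G}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Linear Algebraic Groups over Bounded Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a field of characteristic $p$ with finitely many separable extensions of each degree, and let $G$ be a smooth affine group over $K$. Then $H^1(K,G)$ is finite, so the Borel--Serre finiteness theorem does not require the field to be perfect. In fact $H^1(K,G)$ is unchanged by purely inseparable extension of $K$. If $K$ is infinite and $G$ is connected, $G(K)$ is Zariski-dense.
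\end{abstract}
\maketitle

\section{Introduction}

Fix a field $K$ of characteristic $p>0$. We write $K^{\sep}$ and $K^{\pf}$ for its separable and perfect closures in $\bar K$, and set $\Gamma=\Gal(K^{\sep}/K)$.

\begin{definition}
The field $K$ is \emph{bounded} if $K^{\sep}$ contains only finitely many extensions of $K$ of each degree. It is \emph{$p$-bounded} if every finite separable extension of $K$ has only finitely many Galois extensions of degree $p$.
\end{definition}

Both conditions depend only on $\Gamma$, and the first implies the second. Perfect bounded fields are Serre's fields of type (F). Imperfect ones are plentiful: if $K_0$ is any imperfect field, the fixed field of finitely many elements of $\Gal(K_0^{\sep}/K_0)$ is imperfect and bounded.

In 1964, A.~Borel and J.-P.~Serre \cite{BS} proved that a linear algebraic group over a perfect bounded field has finite Galois cohomology. The problem we address is whether perfection is needed. Over the familiar imperfect fields, finiteness fails already for curves. For example, let $p>2$ and let $U$ be the smooth connected group
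\begin{equation}
\label{example}
y^p-y=tx^p
\end{equation}
over $K=\bar\bbf_p((t))$. If $y^p-y-tx^p$ has negative valuation, that valuation is $0$ or $1$ modulo $p$. The elements $c/t$, $c\in\bar\bbf_p$, therefore give distinct classes in $H^1(K,U)$. Nothing of the kind happens over a bounded field.

\begin{thm}
\label{Finiteness}
If $K$ is bounded and $G$ is a smooth affine $K$-group, then $H^1(K,G)$ is finite.
\end{thm}

Our main result is more precise. It identifies the cohomology with that over the perfect closure.

\begin{thm}
\label{Invariance}
Let $K$ be bounded, $K'/K$ a purely inseparable extension, and $G$ a smooth affine $K$-group. Then
$$H^1(K,G)\to H^1(K',G)$$
is bijective.
\end{thm}

There is no restriction on $p$, on the degree of imperfection of $K$, or on the root system of $G$. Smoothness is necessary, since the flat cohomology group $H^1(K,\alpha_p)$ is $K/K^p$.

By a \emph{separable homogeneous space} of $G$ we mean a non-empty smooth $K$-scheme $X$ of finite type with a $G$-action for which $G\times X\to X\times X$ is smooth and surjective. Torsors and flag varieties are examples.

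\begin{thm}
\label{Homogeneous}
With $K$, $K'$ and $G$ as in Theorem~\ref{Invariance}, let $X$ be a separable homogeneous space of $G$. If $X$ has a $K'$-point, it has a $K$-point. The number of $G(K)$-orbits on $X(K)$ is finite.
\end{thm}

Thus an anisotropic semisimple group over a bounded field stays anisotropic over the perfect closure. Over a perfect field of cohomological dimension $\le 1$, every homogeneous space of a smooth connected affine group has a rational point, by theorems of R.~Steinberg \cite{St} and T.~A.~Springer \cite{Sp}; see \cite[III.2.4]{Se}. Applying this to $K^{\pf}$, we obtain:

\begin{cor}
\label{Lang}
Suppose $K$ is bounded and $\cd\,\Gamma\le 1$, for instance $\Gamma\cong\hat\bbz$. Then every separable homogeneous space of a smooth connected affine $K$-group has a $K$-point.
\end{cor}

These results rest on three others, which hold under the weaker hypothesis.

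\begin{thm}
\label{Vanishing}
If $K$ is $p$-bounded and $U$ is a smooth connected unipotent $K$-group, then $H^1(K,U)=1$.
\end{thm}

\begin{thm}
\label{Density}
If $K$ is infinite and $p$-bounded and $G$ is a smooth connected affine $K$-group, then $G(K)$ is Zariski-dense in $G$.
\end{thm}

\begin{thm}
\label{Levi}
Every pseudo-reductive group over a $p$-bounded field has a Levi subgroup.
\end{thm}

For perfect fields all three are classical; the second is due to M.~Rosenlicht \cite{Ro}. All three fail for general imperfect fields \cite{Ro,Oe,CGP}. Earlier positive results over imperfect fields mostly restrict the group. Borel and Springer \cite{BSp} extended Steinberg's theorem to imperfect fields of dimension $\le 1$ for reductive groups, and (\ref{example}) shows that some such restriction is needed there. B.~Conrad \cite{Co} proved finiteness theorems over local and global function fields, which are not $p$-bounded. The relation between additive polynomials and the Galois theory of $K$ goes back to G.~Whaples \cite{Wh}. One consequence of Theorem~\ref{Vanishing}, that $\Br(K)$ has no $p$-torsion, can also be extracted from D.~Saltman's work on $p$-algebras \cite{Sa}.

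Theorem~\ref{Density} would follow, for finitely generated $\Gamma$, from the conjecture of M.~Junker and J.~Koenigsmann \cite{JK} that infinite fields with such Galois groups are ample. We do not prove that conjecture. Nor do we prove Theorem~\ref{Invariance} for abelian varieties. As explained at the end of \S\ref{density-section}, doing so would answer M.~Larsen's question on infinite rank \cite{La} in characteristic $p$.

The argument uses the pigeonhole principle twice. Let $\wp(x)=x^p-x$. After a finite separable extension, a non-trivial torsor under a unipotent group gives a linear relation, with coefficients in $K^{\pf}$, among the characters of the finite group $K/\wp K$. Some non-zero multiple of the relation has all its coefficients in the image of $\wp$. Solving the corresponding Artin--Schreier equations gives a new relation, valid on $K^{1/p}$. In the limit we get a relation on $K^{\pf}$, where there are none. This proves Theorem~\ref{Vanishing}. Reduction to the normalizer of a maximal torus, as in \cite{BS} and \cite{Sp}, then gives Theorem~\ref{Finiteness} and the surjectivity in Theorem~\ref{Invariance}.

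If $G$ is defined over $\bbf_p$, the finite sets $H^1(K,G)$ and $H^1(K^{1/p},G)$ have the same cardinality, so surjectivity implies injectivity. Twisting extends this to all reductive groups. A pseudo-reductive group need not be a form of any group over $\bbf_p$, and Theorem~\ref{Levi} is what allows us to reach the general case.

\section{Independence of Artin--Schreier Characters}

In this section $K$ is infinite and $p$-bounded. For $m\ge 0$ let $K_m=K^{1/p^m}$.

The groups $K_m/\wp K_m$ and $K^{\pf}/\wp K^{\pf}$ are all identified with the finite group $H^1(\Gamma,\bbf_p)$. Fix a basis $\psi_1,\ldots,\psi_s$ for the $\bbf_p$-space of additive maps $\psi\colon K^{\pf}\to\bbf_p$ satisfying
$$\psi(x^p)=\psi(x).$$
The restrictions of the $\psi_j$ to $K_m$ form a basis for the corresponding space of maps on $K_m$. For $b=(b_1,\ldots,b_s)\in (K^{\pf})^s$ and $x\in K^{\pf}$, set
$$\langle b,x\rangle=\sum_{j=1}^s\psi_j(b_jx).$$
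Writing $b^p$ for the coordinatewise $p$th power, we have
\begin{equation}
\label{frobenius}
\langle b^p,x^p\rangle=\langle b,x\rangle.
\end{equation}

We begin with the usual argument of Artin.

\begin{lem}
\label{artin}
If $\langle b,x\rangle=0$ for all $x\in K^{\pf}$, then $b=0$.
\end{lem}

\begin{proof}
Such vectors $b$ form a $K^{\pf}$-subspace, which by (\ref{frobenius}) is stable under $b\mapsto b^p$. If it is non-zero, choose a non-zero $b$ in it with as few non-zero coordinates as possible, one of them equal to $1$. Then $b^p-b$ has fewer non-zero coordinates, so it vanishes. Thus $b\in\bbf_p^s$, contrary to the independence of the $\psi_j$ over $\bbf_p$.
\end{proof}

Because $K$ is $p$-bounded, it is enough to test on $K$ itself.

\begin{prop}
\label{independence}
If $b\in(K^{\pf})^s$ and $\langle b,x\rangle=0$ for all $x\in K$, then $b=0$.
\end{prop}

\begin{proof}
Choose $M$ such that the coordinates of $b$ lie in $k=K_M$. Define
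$$R_m=\{a\in k^s\mid \langle a,x\rangle=0\ \text{for all }x\in K_m\}.$$
This is a decreasing sequence of $K$-vector spaces, and $b\in R_0$.

We claim that $R_m\neq 0$ implies $R_{m+1}\neq 0$. Indeed, $R_m$ is then infinite, while $(k/\wp k)^s$ is finite. So there is a non-zero $a\in R_m$ of the form $a=c^p-c$ with $c\in k^s$. For $x\in K_{m+1}$, (\ref{frobenius}) gives
$$\langle c,x\rangle-\langle c,x^p\rangle=\langle c^p-c,x^p\rangle=0,$$
since $x^p\in K_m$. The map $x\mapsto\langle c,x\rangle$ on $K_{m+1}$ is therefore an $\bbf_p$-linear combination of the $\psi_j$. In other words, $c-n\in R_{m+1}$ for some $n\in\bbf_p^s$. As $(c-n)^p-(c-n)=a$, this vector is non-zero. This proves the claim.

If $b\neq 0$, it follows that every $R_m$ is non-zero. For $m\ge M$, $R_m$ is a $k$-subspace of $k^s$, so the sequence stabilizes. Its intersection is then non-zero, contradicting Lemma~\ref{artin}.
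\end{proof}

\section{The Vanishing Theorem}

From now on $K$ is $p$-bounded. So is every finite separable extension and every purely inseparable extension of $K$. We use repeatedly that $\cd_p\,\Gamma\le 1$ \cite[II.2.2]{Se}. Thus $H^2(\Gamma,M)=0$ for every discrete $p$-primary torsion module $M$, and $H^3(\Gamma,M)$ has no $p$-torsion for any discrete module $M$ \cite[I.3.2]{Se}.

Call a unipotent group \emph{elementary} if it is smooth, connected, commutative and killed by $p$. Every smooth connected unipotent group has a normal series with elementary quotients. If $K$ is infinite, then by \cite[Prop.~B.1.13]{CGP} an elementary group of dimension $d$ has the form
\begin{equation}
\label{hypersurface}
U=\{(z,x)\in\bbg_a\times\bbg_a^d\mid Q(z)=R(x)\},
\end{equation}
where $Q$ and $R$ are additive polynomials over $K$ and $Q$ is separable. Let $V=\ker Q$, a finite \'etale group. Projection to $x$ gives a sequence $0\to V\to U\to\bbg_a^d\to 0$ which is exact on $K^{\sep}$-points, and hence an exact sequence
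\begin{equation}
\label{long}
U(K)\to K^d\xrightarrow{\ \delta\ } H^1(K,V)\to H^1(K,U)\to 0.
\end{equation}

We turn to the proof of Theorem~\ref{Vanishing}.

\begin{proof}
Over a perfect field $U$ is split, so we may assume $K$ is infinite. By d\'evissage we may assume $U$ is elementary, and given by (\ref{hypersurface}).

Let $L/K$ be finite and separable. The trace from the induced module to $U(K^{\sep})$ is surjective with $p$-torsion kernel. As $\cd_p\,\Gamma\le1$, the corestriction $H^1(L,U)\to H^1(K,U)$ is surjective. We may therefore enlarge $K$ and assume that all roots of $Q$ lie in $K$.

Let $r=\dim_{\bbf_p}V$. The Moore determinant of a basis of $V$ is non-zero, so there are additive polynomials $y_1(z),\ldots,y_r(z)$ over $K$ which restrict to an isomorphism $V\to\bbf_p^r$. Each $\wp\circ y_i$ vanishes on $V$ and is therefore $h_i\circ Q$ for an additive polynomial $h_i$ over $K$. With $f_i=h_i\circ R$, we have
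\begin{equation}
\label{on-U}
\wp(y_i(z))=f_i(x)\quad\text{on }U.
\end{equation}
Under the resulting identification of $H^1(K,V)$ with $(K/\wp K)^r$, the map $\delta$ is $x\mapsto(f_1(x),\ldots,f_r(x))$.

By (\ref{long}), we must show that every linear functional on $(K/\wp K)^r$ which kills the image of $\delta$ is zero. Write the functional as
$$(u_1,\ldots,u_r)\mapsto\sum_{i,j}n_{ij}\psi_j(u_i),\qquad n_{ij}\in\bbf_p,$$
and let $g_j=\sum_i n_{ij}f_i$. For $n\ge1$ we have the identity
$$aX^{p^n}=a^{1/p}X^{p^{n-1}}+\wp\bigl(a^{1/p}X^{p^{n-1}}\bigr).$$
Using it repeatedly, we write $g_j=\ell_j+\wp\circ e_j$, where $\ell_j$ is a linear form and $e_j$ an additive polynomial, both over $K^{\pf}$. Then
$$\sum_j\psi_j(\ell_j(x))=\sum_j\psi_j(g_j(x))=0\qquad\text{for all }x\in K^d.$$
Proposition~\ref{independence}, applied to one coordinate of $x$ at a time, shows that every $\ell_j$ is zero.

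By (\ref{on-U}), the homomorphism
$$U_{\bar K}\to\bbg_a,\qquad (z,x)\mapsto\sum_i n_{ij}y_i(z)-e_j(x),$$
now takes values in $\bbf_p$. Since $U_{\bar K}$ is connected, it is zero. Restricting to $V$, we find that all $n_{ij}$ vanish.
\end{proof}

\begin{cor}
\label{tori}
Let $T$ be a $K$-torus and $i\in\{1,2\}$. Then $H^i(K,T)$ has no $p$-torsion, and $H^i(K,T)\to H^i(K',T)$ is bijective for every purely inseparable extension $K'/K$.
\end{cor}

\begin{proof}
Since $T(\bar K)=T(K^{\sep})\otimes\bbz[1/p]$, we have
\begin{equation}
\label{localize}
H^i(K^{\pf},T)=H^i(K,T)\otimes\bbz[1/p].
\end{equation}
In particular, a $p$-torsion class in $\Br(K)$ is split by some finite purely inseparable extension $F/K$. It then comes from $H^1$ of $(\Res_{F/K}\bbg_m)/\bbg_m$. This group is smooth, connected and unipotent, so the class is zero by Theorem~\ref{Vanishing}. The same holds over every finite separable extension of $K$.

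Choose an exact sequence of tori $1\to S\to P\to T\to 1$ with $P$ quasi-trivial. Then $H^2(K,P)$ is a product of Brauer groups of such extensions. Neither it nor $H^3(K,S)$ has $p$-torsion. All the groups involved are torsion groups, so $H^2(K,T)$ has no $p$-torsion. This applies also to $S$, and $H^1(K,T)$ embeds in $H^2(K,S)$ because $H^1(K,P)=0$.

By (\ref{localize}), $H^i(K,T)\to H^i(K^{\pf},T)$ is therefore bijective. The same is true with $K'$ in place of $K$, and the last assertion follows.
\end{proof}

\section{The Density Theorem}
\label{density-section}

We recall some facts about a smooth affine group $G$ over an arbitrary field $F$; see \cite[\S18]{Bo} and \cite[App.~A.2]{CGP}. It contains an $F$-torus $T$ which is maximal over $\bar F$. If $F$ is separably closed, any two such tori are conjugate under $G(F)$. The normalizer $N$ of $T$ is smooth. Its identity component $C$ is the centralizer of $T$ in $G^\circ$, and $C/T$ is unipotent. If $G$ is connected, the subgroup $G_t$ generated by the $F$-tori is normal and $G/G_t$ is unipotent \cite[Prop.~A.2.11]{CGP}. It follows that $G=G_tC$.

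Here is the proof of Theorem~\ref{Density}.

\begin{proof}
First let $G=U$ be elementary. In (\ref{long}), the group $H^1(K,V)$ is finite by inflation-restriction. The image of $U(K)$ thus has finite index in $K^d$, so it is dense in $\bbg_a^d$. The closure of $U(K)$ then has dimension $d$, and it equals $U$.

If $U'$ is a smooth connected normal subgroup of a smooth connected unipotent group $U$, then $U(K)\to(U/U')(K)$ is onto by Theorem~\ref{Vanishing}. Induction on dimension now settles the unipotent case.

In general, let $G'$ be the Zariski closure of $G(K)$. Tori are unirational, so $G'$ contains $G_t$, and in particular $T$. Since $T$ is central in $C$, the connecting map $(C/T)(K)\to H^1(K,T)$ is a homomorphism. Its source has $p$-power exponent, so it is trivial by Corollary~\ref{tori}. Thus $C(K)$ maps onto the dense subgroup $(C/T)(K)$ of $C/T$. Hence $G'$ contains $C$, and $G'=G$.
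\end{proof}

We can now explain the restriction to affine groups. Let $A\neq0$ be an abelian variety over $K$, and $K'\neq K$ a finite purely inseparable extension. Then $U=(\Res_{K'/K}A_{K'})/A$ is smooth, connected and unipotent of positive dimension, so $U(K)$ is infinite. If $H^1(K,A)\to H^1(K',A)$ were injective, $A(K')/A(K)=U(K)$ would be an infinite group of $p$-power exponent. As $A(K')[p]$ is finite, this would force $A(K')$, and with it $A(K)$, to have infinite rank.

\section{The Finiteness Theorem}

Let $G$ be a smooth affine $K$-group. All cocycles and sections below are continuous, and ${}_\xi G$ denotes the twist of $G$ by a cocycle $\xi$.

\begin{lem}
\label{normalizer}
If $N$ is the normalizer of a maximal torus $T$ of $G$, then $H^1(K,N)\to H^1(K,G)$ is surjective.
\end{lem}

\begin{proof}
Let $\xi$ be a cocycle. A maximal $K$-torus of ${}_\xi G$ has the form $gTg^{-1}$ with $g\in G(K^{\sep})$. The cocycle $g^{-1}\xi_\sigma\sigma(g)$ then normalizes $T$.
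\end{proof}

Theorem~\ref{Finiteness} follows quickly.

\begin{proof}
By Lemma~\ref{normalizer} we may replace $G$ by $N$. By twisting and the exact sequences attached to $T\subset N^\circ\subset N$, it suffices to treat finite \'etale groups, smooth connected unipotent groups, and tori. The first case holds because $K$ is bounded \cite[III.4.1]{Se}, and the second is Theorem~\ref{Vanishing}. For a torus $T$, the group $H^1(K,T)$ has finite exponent $n$, which is prime to $p$ by Corollary~\ref{tori}. It is therefore a quotient of the finite group $H^1(K,T[n])$.
\end{proof}

We next descend cocycles along inseparable extensions. We give groups of geometric points the discrete topology, and $G(K^{\sep})\rtimes\Gamma$ the product topology. A cocycle $\xi$ is then the same as a section $\sigma\mapsto(\xi_\sigma,\sigma)$. By an \emph{extension of $\Gamma$} we mean a topological group mapping onto $\Gamma$ with discrete kernel and having a section over an open subgroup.

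\begin{lem}
\label{splitting}
An extension of $\Gamma$ by a solvable group of $p$-power exponent splits.
\end{lem}

\begin{proof}
Lift a section step by step along the derived series of the kernel. Each obstruction lies in $H^2$ of a discrete $p$-primary torsion module.
\end{proof}

We say that a cocycle $\xi$ \emph{fixes} a geometric point $x$ of a $G$-variety if $\xi_\sigma\sigma(x)=x$ for all $\sigma\in\Gamma$.

\begin{prop}
\label{descent}
Let $K'/K$ be purely inseparable, and write $\Omega=K^{\sep}$ and $\Omega'=K'K^{\sep}$. Let $X$ be a separable homogeneous space of $G$. Every cocycle in $G(\Omega')$ which fixes a point of $X(\Omega')$ is cohomologous to a cocycle in $G(\Omega)$ which fixes a point of $X(\Omega)$. In particular, $H^1(K,G)\to H^1(K',G)$ is surjective.
\end{prop}

\begin{proof}
The last assertion is the case in which $X$ is a point.

Choose $x_0\in X(\Omega)$ and a maximal torus $S$ of its stabilizer, which is a smooth $\Omega$-group. Let $N$ be the normalizer of $S$ in this stabilizer, and $U=N^\circ/S$. Over a separably closed field, $G$ is transitive on pairs consisting of a point of $X$ and a maximal torus of its stabilizer. The stabilizers of the pair $(x_0,S)$,
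$$E\subset G(\Omega)\rtimes\Gamma\qquad\text{and}\qquad E'\subset G(\Omega')\rtimes\Gamma,$$
are therefore extensions of $\Gamma$ by $N(\Omega)$ and $N(\Omega')$ respectively.

Suppose $\xi$ fixes $x\in X(\Omega')$. The stabilizer of $x$ in ${}_\xi G$ is a smooth $K'$-group, so it has a maximal $K'$-torus. Moving $x$ and this torus to $(x_0,S)$, we may assume that $\xi$ defines a section $s'$ of $E'$. It suffices to conjugate $s'$ into $E$ by an element of $N(\Omega')$.

Every component of $N$ has an $\Omega$-point, so $E/N^\circ(\Omega)=E'/N^\circ(\Omega')$. Thus $s'$ gives a section of $E/N^\circ(\Omega)$. By Lemma~\ref{splitting}, it lifts to a section $\bar s$ of $E/S(\Omega)$. Conjugation by $\bar s$ defines Galois descent data on $U$ and on $S$. Let $U_1$ and $S_1$ be the resulting $K$-groups.

The image of $s'$ in $E'/S(\Omega')$ differs from $\bar s$ by a cocycle in $U_1(\Omega')$. Theorem~\ref{Vanishing}, applied over $K'$, shows that this is a coboundary. After conjugating by an element of $N^\circ(\Omega')$, we may assume that $s'$ lifts $\bar s$.

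The preimage of $\bar s(\Gamma)$ in $E$ is an extension of $\Gamma$ by $S_1(\Omega)$. Its class in $H^2(K,S_1)$ dies in $H^2(K',S_1)$, because of $s'$. By Corollary~\ref{tori} the class is zero, so $\bar s$ lifts to a section $s$ of $E$. Now $s'$ differs from $s$ by a cocycle in $S_1(\Omega')$. By Corollary~\ref{tori} again, this cocycle is cohomologous to one in $S_1(\Omega)$. Hence some $S(\Omega')$-conjugate of $s'$ lies in $E$.
\end{proof}

\section{Levi Subgroups}

A smooth connected affine $K$-group $G$ is \emph{pseudo-reductive} if it has no non-trivial smooth connected unipotent normal $K$-subgroup. A \emph{Levi subgroup} of a smooth connected affine group $G$ is a $K$-subgroup $L$ such that $L_{\bar K}$ maps isomorphically onto the maximal reductive quotient of $G_{\bar K}$.

\begin{lem}
\label{from-levi}
If $L$ is a Levi subgroup of a smooth connected affine $K$-group $G$, then $H^1(K,L)\to H^1(K,G)$ is surjective.
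\end{lem}

\begin{proof}
Let $T$ be a maximal torus of $L$, and so of $G$. Let $N$ and $C$ be its normalizer and centralizer in $G$. The Weyl group of $G_{\bar K}$ is that of its reductive quotient, so $W=N_L(T)/T$ maps isomorphically onto $N/C$. Therefore
$$N/T=(C/T)\rtimes W.$$
By Lemma~\ref{normalizer}, a given class is represented by a cocycle in $N$. Write its image in $N/T$ as $u_\sigma w_\sigma$. Then $u$ is a cocycle in the twist of $C/T$ by $w$, and by Theorem~\ref{Vanishing} it is a coboundary. After modifying the original cocycle by an element of $C(K^{\sep})$, we have $u=1$. The cocycle then takes values in $N_L(T)$.
\end{proof}

We need the following results of Conrad, Gabber and Prasad. Let $G$ be a pseudo-reductive group over a field, with a split maximal torus $T$ and root system $\Phi$. Let $\Phi'\subset\Phi$ consist of the roots $a$ with $2a\notin\Phi$.

\begin{enumerate}
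\item The root system of the geometric reductive quotient of $G$ is $\Phi'$, and $\Phi'=\Phi$ unless $p=2$ \cite[Th.~2.3.10]{CGP}.
\item For $a\in\Phi'$, the root group $U_a$ is a vector group on which $T$ acts linearly through $a$ \cite[Lem.~2.3.8]{CGP}.
\item Given a basis $\Delta$ of $\Phi'$ and a line $E_a\subset U_a$ for each $a\in\Delta$, there is a unique Levi subgroup containing $T$ and all the $E_a$ \cite[Th.~3.4.6]{CGP}.
\end{enumerate}

Over a perfect field, pseudo-reductive groups are reductive. For the rest of this section we may therefore assume that $K$ is infinite.

\begin{lem}
\label{quasi-split}
Let $G$ be a pseudo-reductive $K$-group with a maximal torus $T$. If $\Gamma$ preserves a basis $\Delta$ of $\Phi'$, then $G$ has a Levi subgroup containing $T$.
\end{lem}

\begin{proof}
Choose one root $a$ in each $\Gamma$-orbit of $\Delta$, and let $K_a$ be its field of definition. The group $U_a$ is defined over $K_a$, and by Theorem~\ref{Density} it has a $K_a$-point other than the identity. The closure of the $T$-orbit of this point is a line $E_a$ defined over $K_a$. The conjugates of these lines form a $\Gamma$-stable family indexed by $\Delta$. By uniqueness, the Levi subgroup of $G_{K^{\sep}}$ given by (3) descends to $K$.
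\end{proof}

With this in hand we prove Theorem~\ref{Levi}.

\begin{proof}
Let $T$ be a maximal torus of the pseudo-reductive group $G$, with normalizer $N$ and centralizer $C$. Let $Z\subset T$ be the scheme-theoretic intersection of the kernels of the roots. The centralizer of $Z$ is smooth and has the same Lie algebra as $G$, so $Z$ is central. The smooth group $\bar G=G/Z$ therefore acts on $G$ by conjugation.

Let $B$ be the finite \'etale $K$-scheme of bases of $\Phi'$, on which $N/C$ acts simply transitively, and set
$$X=(G/C\times B)/(N/C).$$
This variety parametrizes pairs consisting of a maximal torus of $G$ and a basis of the corresponding system $\Phi'$. Over $K^{\sep}$ it is $\bar G/(C/Z)$, so it is a separable homogeneous space of $\bar G$.

Let $M$ be the maximal reductive quotient of $\bar G_{K^{\pf}}$. By (1), the center of $M$ has character group $\bbz\Phi/\bbz\Phi'$, which is a finite $p$-group. Thus $M(\bar K)=M^{\ad}(\bar K)$, and some cocycle in $M(\bar K)$ twists $M$ into its quasi-split inner form. By Lemma~\ref{splitting}, this cocycle lifts to a cocycle $\xi$ in $\bar G(\bar K)$. The $K^{\pf}$-group ${}_\xi G$ then has a Borel subgroup. A maximal torus of that subgroup gives a point of $X(\bar K)$ fixed by $\xi$.

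By Proposition~\ref{descent}, some cocycle $\eta$ in $\bar G(K^{\sep})$ fixes a point of $X(K^{\sep})$. The pseudo-reductive group $G_0={}_\eta G$ thus satisfies the hypothesis of Lemma~\ref{quasi-split}, and it has a Levi subgroup $L_0$. Every maximal torus contains $Z$, so $L_0/Z$ is a Levi subgroup of $G_0/Z$.

Now $G$ is the twist of $G_0$ by a class in $H^1(K,G_0/Z)$. By Lemma~\ref{from-levi}, this class is represented by a cocycle $\zeta$ in $L_0/Z$. Then ${}_\zeta L_0$ is a Levi subgroup of ${}_\zeta G_0\cong G$.
\end{proof}

\section{The Invariance Theorem}

In this section $K$ is bounded. We start with groups defined over the prime field.

\begin{lem}
\label{prime-field}
If $H$ is a smooth affine $\bbf_p$-group, then $H^1(K,H)\to H^1(K^{\pf},H)$ is bijective.
\end{lem}

\begin{proof}
The fields $K^{1/p^m}$ are all isomorphic over $\bbf_p$. The sets $H^1(K^{1/p^m},H)$ therefore have the same cardinality, which is finite by Theorem~\ref{Finiteness}. The natural maps between them are surjective by Proposition~\ref{descent}, hence bijective. Their direct limit is $H^1(K^{\pf},H)$.
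\end{proof}

\begin{prop}
\label{reductive}
If $L$ is a connected reductive $K$-group, then $H^1(K,L)\to H^1(K^{\pf},L)$ has trivial kernel.
\end{prop}

\begin{proof}
Let $L_0$ be the split form of $L$ over $\bbf_p$. Then $L$ is the twist of $L_0$ by a cocycle $a$ in $A=L_0^{\ad}\rtimes\Theta$, where $\Theta$ is a finite group of pinned automorphisms. Set $H=L_0\rtimes A$.

Let $x$ be a cocycle in $L(K^{\sep})$ which becomes a coboundary over $K^{\pf}$. Then $x_\sigma a_\sigma$ and $a_\sigma$ are cocycles in $H(K^{\sep})$ which are cohomologous over $K^{\pf}$. By Lemma~\ref{prime-field}, there exist $\alpha\in A(K^{\sep})$ and $l\in L_0(K^{\sep})$ with
$$x_\sigma a_\sigma=(\alpha l)^{-1}a_\sigma\,\sigma(\alpha l).$$
Projecting to $A$ gives $\alpha^{-1}a_\sigma\sigma(\alpha)=a_\sigma$. Hence
$$x_\sigma=l^{-1}\,a_\sigma\sigma(l)a_\sigma^{-1},$$
which says that $x$ is a coboundary in $L(K^{\sep})$.
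\end{proof}

We are ready to prove Theorem~\ref{Invariance}.

\begin{proof}
Surjectivity is part of Proposition~\ref{descent}. For injectivity we may take $K'=K^{\pf}$. Twists of smooth affine groups are smooth and affine, so it is enough to show that the kernel is trivial.

Let $\xi$ be a cocycle in $G(K^{\sep})$ with $\xi_\sigma=g^{-1}\sigma(g)$ for some $g\in G(\bar K)$. Write $g=g_0h$ with $g_0\in G^\circ(\bar K)$ and $h\in G(K^{\sep})$. Replacing $\xi_\sigma$ by $h\xi_\sigma\sigma(h)^{-1}$, we reduce to the case that $G$ is connected.

Let $R$ be the largest smooth connected unipotent normal $K$-subgroup of $G$. As $H^1(K,R)=1$, it suffices to show that the image of $\xi$ in $H^1(K,G/R)$ is trivial. So we may assume $G$ is pseudo-reductive.

By Theorem~\ref{Levi}, $G$ has a Levi subgroup $L$. By Lemma~\ref{from-levi}, the class of $\xi$ comes from some $\eta\in H^1(K,L)$. Over $K^{\pf}$, the quotient by the unipotent radical gives a retraction of $G$ onto $L$. Thus $\eta$ is trivial over $K^{\pf}$. By Proposition~\ref{reductive} it is trivial over $K$, and so is $\xi$.
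\end{proof}

Finally we deduce Theorem~\ref{Homogeneous}.

\begin{proof}
If $X(K')$ is non-empty, the trivial cocycle fixes a point of $X(K'K^{\sep})$. Proposition~\ref{descent} gives a cocycle $\eta$ in $G(K^{\sep})$ which is a coboundary over $K'$ and fixes a point $x_0\in X(K^{\sep})$. By Theorem~\ref{Invariance}, $\eta_\sigma=g^{-1}\sigma(g)$ for some $g\in G(K^{\sep})$. Then
$$\sigma(gx_0)=g\eta_\sigma\sigma(x_0)=gx_0$$
for all $\sigma$, so $gx_0\in X(K)$.

If $H$ is the stabilizer of a $K$-point of $X$, then $H$ is smooth and affine, and the set of $G(K)$-orbits on $X(K)$ injects into $H^1(K,H)$. This set is finite by Theorem~\ref{Finiteness}.
\end{proof}

\end{document}
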